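\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\N{{\bf N}}
\def\one{{\bf 1}}
\def\e{{\rm e}}
\def\cC{{\cal C}}

\begin{document}

\title{On the persistence exponents of several Brownian running maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S^1,\dots,S^n$ be the running maxima of independent Brownian motions started at distinct points. Ben-Naim and Krapivsky conjectured that the probability that the lowest maximum stays lowest up to time $t$ decays with exponent $\gamma_n=(n-1)/(2n)$. We prove that this is false for every $n\geq3$, and that $\gamma_n$ exceeds the conjectured value by $(1-\ln2+o(1))/(2n^2)$. We also show that the exponent for the complete order is $n/2-c_*+o(1)$ for a finite constant $c_*$, and that the exponent for the highest maximum is asymptotic to $\frac14\ln n$.
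\end{abstract}

\section{Introduction}

The problem studied here comes from a model of competing records due to Ben-Naim and Krapivsky \cite{bk}. There are $n$ independent Brownian particles on the line, and the score of a particle is the rightmost point it has visited. One asks how long the initial ranking lasts. We may require that the whole ranking is preserved up to time $t$, that the first particle stays first, or that the last particle stays last. The three probabilities were predicted to decay as
$$
t^{-\alpha_n},\qquad t^{-\beta_n},\qquad t^{-\gamma_n},
$$
respectively. For two particles the questions coincide, and the exponent $1/4$ was obtained in \cite{bk}.

For $n=3,4,5,6$ the simulations in \cite{bk} gave $\gamma_n\approx0.335,\ 0.376,\ 0.401,\ 0.417$. This led to the conjecture, stated there, that
\begin{equation}\label{conj}
\gamma_n=\frac{n-1}{2n}\qquad\text{for all } n.
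\end{equation}
The same paper asserts, without proofs, that $\gamma_n\to1/2$ and $\beta_n\sim\frac14\ln n$. For $\alpha_n$ it gives numerical values only.

The corresponding questions for the positions of the particles are classical. The exponent for the complete order is $n(n-1)/4$, see Fisher \cite{fisher}. The problem of the leader is the pursuit problem of Bramson and Griffeath \cite{bg}, whose exponent was shown by Li and Shao \cite{lishao} to be asymptotic to $\frac14\ln n$. For two maxima, Randon-Furling \cite{rf} recovered the value $1/4$ by passing to the inverse processes, which are stable subordinators, and asked how far this extends to more particles. Ben-Naim, Krapivsky and Lemons \cite{bkl} studied running maxima of sequences of independent variables. There the exponent of a persistent leader is exactly $1-1/n$, and the exponent of the complete order is $n-O(\ln n)$. They observed that half of the latter exponent is numerically close to $\alpha_n$ for $n\leq6$. Our main result is that \eqref{conj} fails for every $n\geq3$. More precisely,
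$$
\frac{n-1}{2n}<\gamma_n<\frac{n}{2(n+1)}\quad(n\geq3),\qquad
\gamma_n=\frac{n-1}{2n}+\frac{1-\ln2}{2n^2}+o(n^{-2}).
$$

Section \ref{sec2} deals with the lowest maximum. As in \cite{rf} we work with the inverse processes. We first express $\gamma_n$ through the probability of an event concerning cyclic shifts, a principle which for random walks goes back to Mogul'skii and Pecherskii \cite{mp}. We then identify the configurations responsible for the failure of \eqref{conj} and compute their asymptotic probability. In Section \ref{sec3} we prove that $\alpha_n$ and $\beta_n$ exist, that $n/2-\alpha_n$ has a finite limit, and that $\beta_n\sim\frac14\ln n$. We do not obtain closed forms for the exponents at a fixed $n\geq3$, nor the value of the limit of $n/2-\alpha_n$.

\section{Persistence exponent of the lowest maximum}\label{sec2}

Let $n\geq2$, let $B^1,\dots,B^n$ be independent Brownian motions with a common variance, started at $x_1>\dots>x_n=0$, and put $S^i_t:=\sup_{s\leq t}B^i_s$. For a non-empty set $\cC$ of pairs $(i,j)$ with $i<j$ define
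$$
\tau_\cC:=\inf\{t\,;\ S^j_t>S^i_t\text{ for some }(i,j)\in\cC\}.
$$
The exponent $\alpha_n$ corresponds to the set of all pairs, $\beta_n$ to the pairs $(1,j)$, and $\gamma_n$ to the pairs $(i,n)$. In this section $\tau$ denotes $\tau_\cC$ for the last choice.

\begin{remark}\label{inverse}
The exponents do not depend on the unit of time. Unless otherwise stated, we take the variance to be $2/\pi$ per unit time. The passage times $T^i(y):=\inf\{t\,;\,S^i_t>y\}$, $y\geq0$, can then be written as
\begin{equation}\label{Txi}
T^i(y)=\xi^i(y)-\xi^i(y\wedge x_i),
\end{equation}
where $\xi^1,\dots,\xi^n$ are independent driftless subordinators with L\'evy measure $\nu$ and Laplace transform given by
$$
\nu(u,\infty)=u^{-1/2},\qquad \E\big(\e^{-\lambda\xi^i(y)}\big)=\e^{-y\sqrt{\pi\lambda}}.
$$
The processes $T^i$ are independent of the variables $\xi^i(x_i)$. For $t>0$ we have $S^i_t>y$ if and only if $T^i(y)<t$. Hence $S^j_t>S^i_t$ if and only if $T^j(y)<t\leq T^i(y)$ for some $y\geq0$, and
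\begin{equation}\label{tauT}
\tau_\cC=\inf\{T^j(y)\,;\ y\geq0,\ (i,j)\in\cC,\ T^j(y)<T^i(y)\}.
\end{equation}
\end{remark}

Regard $(0,1]$ as an oriented circle carrying the measures $\mu_i:=d\xi^i$. Call a point $u$ \emph{good} if
$$
\mu_n(I)\geq\mu_j(I)\quad\text{for all $j<n$ and all closed arcs $I$ starting at $u$},
$$
the whole circle included. Let $\rho_n$ be the probability that a good point exists.

\begin{theorem}\label{tail}
We have $0<\rho_n<1$, and there is a constant $C\in(0,\infty)$, depending on the starting points, such that as $t\to\infty$
$$
\P(\tau>t)\sim C\,t^{-\gamma_n},\qquad\text{where}\quad\gamma_n=\frac{1-\rho_n}2 .
$$
\end{theorem}

\begin{remark}
For a random walk killed on leaving a semigroup, Mogul'skii and Pecherskii \cite{mp} proved an identity of Spitzer's type whose coefficients are defined through cyclic rearrangements of the steps. Lemma \ref{index} below is a continuous-time form of this identity. The use of simultaneous ladder times and of the reflected process is also known in discrete time, see \cite{gs,pw}. We give a full proof because the exit level of the subordinators has to be converted into Brownian time.
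\end{remark}

We prepare for the proof with some excursion theory. Inequalities and suprema of vectors are understood coordinatewise. Put
$$
X:=(\xi^n-\xi^j)_{j<n},\qquad W(y):=\sup_{v\leq y}X(v)-X(y).
$$
Then $W$ is a strong Markov process on $[0,\infty)^{n-1}$. Its version started at $w$ is $W^w(y):=(w-X(y))\vee W(y)$, and we let $H_w$ be the first zero of $W^w$. If $\xi^n$ has a jump in $(0,1]$ larger than $\max_{j<n}(z_j+\xi^j(1))$, then all the $W^w$ with $w\leq z$ vanish at that jump. Thus for each $z\geq0$ there is $p(z)>0$ such that
\begin{equation}\label{hit}
\P\big(W^w(y)=0\text{ for some }y\in(0,1]\big)\geq p(z),\qquad 0\leq w\leq z.
\end{equation}
By \eqref{hit}, scaling and Blumenthal's law, $0$ is regular for itself and the zero set of $W$ is unbounded. This set has Lebesgue measure zero, since each coordinate of $W$ is a reflected symmetric stable process. Consequently $W$ has a continuous local time $L$ at $0$, unique up to a constant factor, and $L^{-1}$ is a subordinator without drift or killing; see \cite[Chapter IV]{bertoin}.

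The closure of the zero set is perfect, so $W(g-)=0$ at the left end point $g$ of every excursion interval. By the compensation formula, $\xi=(\xi^1,\dots,\xi^n)$ has no jumps on the Lebesgue null set $\{y\,;\,W(y-)=0\}$. Hence $\xi$ is continuous at $g$ and $W(g)=0$.

Let $\N$ be the It\^o measure of the pieces $\epsilon_g=(\xi(g+s)-\xi(g))_{0\leq s<\ell}$, where $\ell$ is the length of the excursion, and write $w_s$ for the value of $W$ at time $s$ of the excursion. We use the Markov property of $\N$ and the Master Formula
\begin{equation}\label{master}
\E\sum_gF_g(\epsilon_g)=\E\int_0^\infty\N(F_y)\,dL_y
\end{equation}
for non-negative predictable $F$; see \cite[Chapter IV]{bertoin} and \cite{mais}.

The pair $(L^{-1},\xi^n(L^{-1}))$ is a bivariate subordinator. Its Laplace exponent $\kappa$ satisfies
$$
\frac1{\kappa(q,\lambda)}=\E\int_0^\infty\e^{-qy-\lambda\xi^n(y)}\,dL_y.
$$
The process $c^{-2}\xi(c\,\cdot)$ has the law of $\xi$, and its local time is a constant multiple of $L_{c\,\cdot}$. Therefore $\kappa(cq,c^2\lambda)/\kappa(q,\lambda)$ depends only on $c$, and so it is a power of $c$. After normalizing $L$ we have
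\begin{equation}\label{kappa}
\kappa(q,0)=\N(1-\e^{-q\ell})=q^\delta,\qquad\kappa(0,\lambda)=\kappa_0\lambda^{\delta/2}
\end{equation}
for some $\delta\in(0,1)$ and $\kappa_0\in(0,\infty)$.

\begin{lemma}\label{index}
The index $\delta$ equals $\rho_n$.
\end{lemma}

\begin{proof}
In the definition of $\rho_n$ we may use the circle $(0,y]$ for any $y>0$, by scaling. By reflection we may use arcs ending at $u$, and by approximation we may take them of the form $(v,u]$. The condition on $u\in(0,y]$ then reads
$$
X(u)\geq X(v)\ \text{ for }v\leq u,\qquad X(u)+X(y)-X(v)\geq0\ \text{ for }u\leq v\leq y.
$$
Equivalently, $W(u)=0$ and $X(u)\geq W(y)$. Since $X$ is non-decreasing along the zeros of $W$, it suffices to test the last zero $g_y$ before $y$. Thus $\rho_n=\P(X(g_y)\geq W(y))$ for every $y>0$. Integrating against $\e^{-qy}dy$ and using \eqref{master} gives
$$
\frac{\rho_n}q=\N\Big(\int_0^\ell\e^{-qs}V_q(w_s)\,ds\Big),\qquad
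V_q(w):=\E\int_0^\infty\e^{-qy}\one_{\{X(y)\geq w\}}\,dL_y .
$$
At time $H_w$ we have $W=0$, and a zero $y$ of $W$ satisfies $X(y)\geq w$ exactly when $y\geq H_w$. The strong Markov property yields $V_q(w)=q^{-\delta}\E(\e^{-qH_w})$. By the Markov property of $\N$ and by differentiation of \eqref{kappa},
$$
\frac{\rho_n}q=q^{-\delta}\,\N(\ell\,\e^{-q\ell})=\frac\delta q,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Let $\gamma:=(1-\rho_n)/2$, so that $0<\gamma<1/2$ by Lemma \ref{index}. For $z\geq0$ and $\lambda>0$ put
$$
R_\lambda(z):=\int_0^\infty\E\big(\e^{-\lambda\xi^n(y)}\,;\ z+X(v)\geq0\text{ for all }v\leq y\big)\,dy .
$$
Time reversal on $[0,y]$ preserves $\xi^n(y)$ and turns the event into $\{W(y)\leq z\}$. Hence, by \eqref{master} and \eqref{kappa},
$$
R_\lambda(z)=\frac{h_\lambda(z)}{\kappa_0\lambda^{\rho_n/2}},\qquad
h_\lambda(z):=\N\Big(\int_0^\ell\e^{-\lambda\epsilon^n(s)}\one_{\{w_s\leq z\}}\,ds\Big).
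$$
As $\lambda\downarrow0$, $h_\lambda$ increases to $h_0$. If all coordinates of $z$ are positive, then $R_\lambda(z)>0$ and so $h_0(z)>0$. By \eqref{hit}, from any starting point the expected time spent by $W$ in $\{w\leq z\}$ before hitting $0$ is at most $1/p(z)$. Therefore
$$
h_0(z)\leq\N(\ell\wedge1)+\N(\ell>1)/p(z)<\infty .
$$
Scaling gives $R_{\lambda/c^2}(c^2z)=cR_\lambda(z)$, whence $h_0(cz)=c^\gamma h_0(z)$. Since $h_0$ is non-decreasing, $h_0(z)\leq h_0(1,\dots,1)(\max_jz_j)^\gamma$.

Let $\zeta:=\inf\{y\,;\,T^n(y)<T^j(y)\text{ for some }j<n\}$. This is finite, because symmetric stable processes oscillate. Since $T^n=\xi^n$, formula \eqref{tauT} and right continuity give $\tau=\xi^n(\zeta)$. Dynkin's formula then yields
\begin{equation}\label{dynkin}
1-\E(\e^{-\lambda\tau})=\sqrt{\pi\lambda}\;\E\int_0^\zeta\e^{-\lambda\xi^n(y)}\,dy .
\end{equation}
Let $A$ be the event that $T^n\geq\max_{j<n}T^j$ on $[0,x_1]$, and let $Z:=(T^n(x_1)-T^j(x_1))_{j<n}$. The levels $y\leq x_1$ contribute $O(\sqrt\lambda)$ to \eqref{dynkin}. By the Markov property at $x_1$,
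$$
1-\E(\e^{-\lambda\tau})=\frac{\sqrt\pi}{\kappa_0}\,\lambda^\gamma\,
\E\big(\e^{-\lambda\xi^n(x_1)}h_\lambda(Z)\,;A\big)+O(\sqrt\lambda).
$$
As $\lambda\downarrow0$ the last expectation increases to $\E(h_0(Z);A)$. This limit is finite, since $Z_j\leq\xi^n(x_1)$ and $\gamma<1/2$. It is positive, as one sees on the event that $T^n(x_{n-1}/2)>1$ and $T^j(x_1)<1$ for all $j<n$. Hence $1-\E(\e^{-\lambda\tau})\sim c\lambda^\gamma$ with $0<c<\infty$. Karamata's Tauberian theorem \cite[Corollary 8.1.7]{bgt} gives $\P(\tau>t)\sim c\,t^{-\gamma}/\Gamma(1-\gamma)$.
\end{proof}

We come to the main result, which settles \eqref{conj} in the negative.

\begin{theorem}\label{main}
For every $n\geq3$,
\begin{equation}\label{bounds}
\frac{n-1}{2n}<\gamma_n<\frac n{2(n+1)} .
\end{equation}
The upper bound holds also for $n=2$. Moreover, as $n\to\infty$,
\begin{equation}\label{expansion}
\gamma_n=\frac{n-1}{2n}+\frac{1-\ln2}{2n^2}+o(n^{-2}).
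\end{equation}
\end{theorem}

The upper bound for $n$ is the lower bound for $n+1$. This gives the following corollary, which confirms the monotonicity expected in \cite{bk}.

\begin{corollary}
The sequence $(\gamma_n)_{n\geq2}$ increases strictly to $1/2$.
\end{corollary}

\begin{remark}\label{defect}
A good point can exist only if $\mu_n$ has the largest total mass, and this has probability $1/n$. Hence
\begin{equation}\label{D}
\gamma_n=\frac{n-1}{2n}+\frac12\,\P(D_n),
\end{equation}
where $D_n$ is the event that $\xi^n(1)>\max_{j<n}\xi^j(1)$ and yet there is no good point. For $n=2$ the classical cycle lemma says that $\P(D_2)=0$. With two or more competitors, a starting point which works against one of them may fail against another.
\end{remark}

The proof of Theorem \ref{main} occupies the rest of this section. We begin by describing $D_n$ when $\mu_n$ consists essentially of two atoms.

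\begin{lemma}\label{two}
Let $\eta>0$. Suppose that $\mu_n$ is the sum of an atom of mass $a$ at $U$, an atom of mass $b$ at $V\neq U$, and a measure of mass at most $\eta$. Suppose that each $\mu_j$, $j<n$, does not charge $\{U,V\}$ and has mass at most $\eta$ outside its largest atom. Let $A$ and $A'$ be the largest masses of an atom of $\mu_1,\dots,\mu_{n-1}$ in the arcs $(U,V)$ and $(V,U)$, respectively. If
$$
|A-a|>\eta,\qquad|A'-b|>\eta,\qquad|A\vee A'-(a+b)|>\eta,
$$
then $D_n$ occurs if and only if
\begin{equation}\label{pattern}
a<A<a+b\qquad\text{and}\qquad b<A'<a+b .
\end{equation}
\end{lemma}

\begin{proof}
The total mass of $\mu_n$ lies in $[a+b,a+b+\eta]$. The largest of the other total masses lies in $[A\vee A',A\vee A'+\eta]$. So $\mu_n$ is the heaviest measure if and only if $A\vee A'<a+b$, which we now assume.

If $A<a$, then $U$ is good. Indeed, an arc $I$ starting at $U$ and missing $V$ has $\mu_n(I)\geq a>A+\eta\geq\mu_j(I)$, while one containing $V$ has $\mu_n(I)\geq a+b>A\vee A'+\eta\geq\mu_j(I)$. In the same way $V$ is good if $A'<b$.

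Suppose that $A>a$ and $A'>b$. For $u\in(V,U]$, the closed arc from $u$ to the atom of mass $A$ misses $V$. Its $\mu_n$-mass is at most $a+\eta<A$, so $u$ is not good. For $u\in(U,V]$ use the atom of mass $A'$.
\end{proof}

From now on put $m:=n-1$ and $M:=\max_{j<n}\xi^j(1)$, and let $a>b$ be the two largest jumps of $\xi^n$ on $(0,1]$. The map $u\mapsto u^{-1/2}$ takes the jump sizes of each $\xi^i$ on $(0,1]$ to a Poisson process of rate one. Notice also that
\begin{equation}\label{onejump}
\text{if $a\geq M$, then the position of the jump $a$ is a good point.}
\end{equation}

\begin{proposition}\label{strict}
We have $\rho_n>1/(n+1)$ for $n\geq2$, and $\P(D_n)>0$ for $n\geq3$.
\end{proposition}

\begin{proof}
Let $F(p):=\P(\xi^1(1)^{-1/2}>p)$. Since $\xi^1(1)$ is distributed as $\pi/(2G^2)$ with $G$ standard normal, $-F'(p)=\e^{-\pi p^2/4}<1$ for $p>0$. Since $\xi^1(1)$ exceeds its largest jump, $F(p)\leq\e^{-p}$. By \eqref{onejump},
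$$
\rho_n\geq\int_0^\infty\e^{-p}F(p)^{n-1}\,dp>\int_0^\infty(-F'(p))\,F(p)^n\,dp=\frac1{n+1}.
$$

Let $n\geq3$. Consider the event that the only jumps larger than $1$ on $(0,1]$ are the following four: two jumps of $\xi^n$ with sizes in $(4,5)$, located in $(0,\frac14)$ and $(\frac12,\frac34)$; a jump of $\xi^1$ with size in $(6,7)$, located in $(\frac14,\frac12)$; and a jump of $\xi^2$ with size in $(6,7)$, located in $(\frac34,1)$. This event has positive probability. The sums of the jumps of size at most $1$ of the $n$ subordinators are independent of it and of each other, and each has mean $1$. So with positive probability they are, in addition, all at most $1$. Then Lemma \ref{two} applies with $\eta=1$, and \eqref{pattern} holds.
\end{proof}

The next lemma shows that, for large $n$, the event $D_n$ essentially requires two jumps of $\xi^n$ of order $m^2$.

\begin{lemma}\label{small}
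There is a constant $C$ such that for every $\varepsilon>0$
$$
\limsup_{n\to\infty}m^2\,\P(D_n,\ b\leq\varepsilon m^2)\leq C\sqrt\varepsilon .
$$
\end{lemma}

\begin{proof}
Let $Y_u$ be the sum of the jumps of $\xi^n$ on $(0,1]$ of size at most $u$. Then $\E(Y_u)=\sqrt u$ and, by convexity, $\E(\e^{\theta Y_u})\leq\exp((\e^{\theta u}-1)/\sqrt u)$ for $\theta\geq0$. Chernoff's bound gives
\begin{equation}\label{chernoff}
\P(Y_u>x)\leq\big(\e\sqrt u/x\big)^{x/u},\qquad x>0.
\end{equation}
Put $Y:=\xi^n(1)-a$. Since $\P(b>x/2)\leq\frac12\nu(x/2,\infty)^2=1/x$, we get
\begin{equation}\label{trim}
\P(Y>x)\leq\P(b>x/2)+\P(Y_{x/2}>x)\leq5/x .
\end{equation}
The variable $M$ is independent of $\xi^n$. It exceeds the largest jump of $\xi^1,\dots,\xi^m$, which is distributed as $m^2/\mathcal E^2$ with $\mathcal E$ standard exponential. Hence $\E(M^{-3/2})\leq6m^{-3}$.

Take $u=\varepsilon m^2$. On $D_n\cap\{b\leq u\}$ we have $M-Y<a<M$ by \eqref{onejump}, and also $Y\leq Y_u$. We distinguish three cases.

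(i) $Y\leq M/2$. Here $\xi^n$ has a jump in $(M-Y,M)$, where $Y$ is the sum of its other jumps, all of which are at most $u$. By the Mecke formula for the Poisson process of jumps, the probability is at most
$$
\E\big(\nu(M-Y_u,M)\,;\,Y_u\leq M/2\big)\leq\sqrt2\,\E(Y_u)\,\E(M^{-3/2})\leq6\sqrt{2\varepsilon}\,m^{-2}.
$$

(ii) $Y>M/2$ and $M\leq6u$. By \eqref{trim} the probability is at most
$$
10\,\E(M^{-1};M\leq6u)\leq10\sqrt{6u}\;\E(M^{-3/2})\leq60\sqrt{6\varepsilon}\,m^{-2}.
$$

(iii) $Y>M/2$ and $M>6u$. Then $Y_u>3u$, which by \eqref{chernoff} has probability at most $u^{-3/2}=\varepsilon^{-3/2}m^{-3}$.

Adding the three bounds proves the lemma.
\end{proof}

\begin{proposition}\label{limit}
As $n\to\infty$, $\ n^2\,\P(D_n)\to1-\ln2$.
\end{proposition}

\begin{proof}
The variables $p:=m/\sqrt a$ and $q:=m/\sqrt b$ have joint density $m^{-2}\e^{-q/m}$ on $\{0<p<q\}$. Hence
\begin{equation}\label{pq}
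m^2\,\P(D_n,\ b>\varepsilon m^2)=\iint_{0<p<q<\varepsilon^{-1/2}}\e^{-q/m}\,\P(D_n\,|\,p,q)\,dp\,dq .
\end{equation}
Fix $p<q$ and divide all masses by $m^2$. Then $\mu_n$ has atoms $p^{-2}$ and $q^{-2}$ at independent uniform points $U$ and $V$, and its remaining mass has mean $1/(mq)$. The atoms of $\mu_1,\dots,\mu_m$ together form a Poisson process of intensity $dy\,\nu(du)$, whatever the value of $m$. So the law of $(A,A')$ does not depend on $m$. Given that the arc $(U,V)$ has length $s$, the variables $A^{-1/2}$ and $(A')^{-1/2}$ are independent and exponential with rates $s$ and $1-s$.

By \eqref{trim}, the probability that some $\mu_j$, $j<n$, has mass more than $\eta$ outside its largest atom is at most $5/(\eta m)$. With $\eta=m^{-1/2}$, all the hypotheses of Lemma \ref{two} therefore hold with probability tending to one. Writing $r:=(p^{-2}+q^{-2})^{-1/2}$, we conclude from \eqref{pattern} that
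$$
\P(D_n\,|\,p,q)\to g(p,q):=\int_0^1\big(\e^{-sr}-\e^{-sp}\big)\big(\e^{-(1-s)r}-\e^{-(1-s)q}\big)\,ds .
$$
Apply bounded convergence in \eqref{pq}, and then let $\varepsilon\downarrow0$ using Lemma \ref{small}. Since $g$ is symmetric,
$$
\lim_{n\to\infty}m^2\,\P(D_n)=\frac12\int_0^\infty\!\!\int_0^\infty g(p,q)\,dp\,dq .
$$
Substitute $p=r/\cos\varphi$ and $q=r/\sin\varphi$, so that $dp\,dq=r\,dr\,d\varphi/(\sin\varphi\cos\varphi)^2$. For $c,c'>0$,
$$
\int_0^1\!\!\int_0^\infty r\,\e^{-r(sc+(1-s)c')}\,dr\,ds=\frac1{cc'} .
$$
Expanding the product in $g$, we find that the limit equals
$$
\frac12\int_0^{\pi/2}\frac{(1-\cos\varphi)(1-\sin\varphi)}{\sin^2\varphi\,\cos^2\varphi}\,d\varphi
=\frac12\int_0^{\pi/2}\frac{d\varphi}{(1+\cos\varphi)(1+\sin\varphi)} .
$$
With $v=\tan(\varphi/2)$ this becomes $\frac12\int_0^1(1+v^2)(1+v)^{-2}\,dv=1-\ln2$.
\end{proof}

In view of Theorem \ref{tail} and \eqref{D}, Proposition \ref{strict} gives \eqref{bounds} and Proposition \ref{limit} gives \eqref{expansion}. This proves Theorem \ref{main}.\hfill$\square$

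\section{Persistence exponents of the complete order and of the highest maximum}\label{sec3}

In this section we treat the other two families of exponents. We keep the notation of Remark \ref{inverse}.

\begin{theorem}\label{others}
For every $\cC$ there is $\theta_\cC\in[0,(n-1)/2]$, independent of the starting points, such that
\begin{equation}\label{exist}
\P(\tau_\cC>t)=t^{-\theta_\cC+o(1)},\qquad t\to\infty .
\end{equation}
In particular, $\alpha_n$ and $\beta_n$ exist. The sequence $n/2-\alpha_n$ is non-decreasing and bounded, so that for a finite constant $c_*$
\begin{equation}\label{alpha}
\alpha_n=\frac n2-c_*+o(1),\qquad n\to\infty.
\end{equation}
Moreover,
\begin{equation}\label{beta}
\lim_{n\to\infty}\frac{\beta_n}{\ln n}=\frac14 .
\end{equation}
\end{theorem}

Thus the exponent of the complete order grows linearly for maxima, whereas it grows quadratically for positions. We prove the three statements in turn. Put
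$$
\Delta(y):=\min_{(i,j)\in\cC}\big(T^j(y)-T^i(y)\big),
$$
and for $r\geq1$ and starting points $x=(x_i)$ let
$$
Q_x(r):=\P\big(\Delta\geq0\text{ on }[0,r-1],\ \Delta(r-1)\geq r^2\big).
$$
The event $\Omega_x:=\{\xi^i(x_i)\leq1\text{ for all }i\}$ has positive probability and is independent of the $T^i$. By \eqref{Txi},
\begin{equation}\label{compare}
\xi^j(y)-\xi^i(y)\geq\Delta(y)-1\quad\text{on }\Omega_x,\qquad(i,j)\in\cC,\ y\geq0 .
\end{equation}

\begin{lemma}\label{levels}
There is $c>0$ such that for all large $r$, with $t=r^2/\ln^2r$,
$$
c\,(\ln r)^{-n}\big(\P(\tau_\cC\geq t)-\e^{-c\ln^2r}\big)\leq Q_x(r)\leq\P(\tau_\cC\geq t)+\e^{-c\ln^2r}.
$$
\end{lemma}

\begin{proof}
The event $\Lambda:=\{\max_iS^i_t\leq r-1\}$ fails with probability at most $\e^{-c\ln^2r}$. On $\Lambda$ all the $T^j(r-1)$ are at least $t$, so the upper bound follows from \eqref{tauT}.

For the lower bound let $e_1,\dots,e_n$ be independent exponential times with mean $t$, independent of the particles. Put $\sigma_i:=S^i_{e_i}$, and let $J_i$ be the jump of $T^i$ at $\sigma_i$, that is, the jump which covers $e_i$. Given that $e_i$ has not yet been passed, a jump of size $u$ covers it with probability $1-\e^{-u/t}$. By the compensation formula, the path $(T^i(y))_{y<\sigma_i}$, the jump $J_i$ and the increments after $\sigma_i$ are therefore independent. The increments form a copy of $\xi^i$, and $J_i$ has law $\sqrt{t/\pi}\,(1-\e^{-u/t})\,\nu(du)$.

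Let $F$ be the event that $\sigma_i\leq r-1$ and $T^i(\sigma_i-)\leq t$ for all $i$, and that
$$
\sigma_j\leq\sigma_i,\qquad T^i\leq T^j\ \text{ on }[0,\sigma_j),\qquad\text{for all }(i,j)\in\cC .
$$
It depends only on the paths before the $\sigma_i$. By \eqref{tauT} it contains the event $\{\tau_\cC\geq t\}\cap\Lambda\cap\{e_n<\dots<e_1<t\}$. Hence $\P(F)\geq c\,(\P(\tau_\cC\geq t)-\P(\Lambda^c))$.

Independently of $F$, with probability at least $c\,(\sqrt t/r)^n=c\,(\ln r)^{-n}$, we have
$$
4ir^2\leq J_i\leq(4i+1)r^2,\qquad T^i(\sigma_i+r)-T^i(\sigma_i)\leq r^2\qquad\text{for all }i.
$$
Suppose that both events occur. For $(i,j)\in\cC$ and $\sigma_j\leq y\leq r-1$ we then have $T^j(y)\geq4jr^2$ and $T^i(y)\leq(4i+3)r^2$. So the event defining $Q_x(r)$ occurs.
\end{proof}

\begin{proof}[Proof of \eqref{exist}]
Let $r\geq1+x_1$ and $r'\geq1$, and let $x'$ be any starting configuration. The processes $v\mapsto r^{-2}(T^i(r-1+rv)-T^i(r-1))$ are copies of the $\xi^i$, independent of the past up to level $r-1$. Applying \eqref{compare} to these copies, with $x'$ in place of $x$, gives
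\begin{equation}\label{super}
Q_x(rr')\geq\P(\Omega_{x'})\,Q_x(r)\,Q_{x'}(r').
\end{equation}
If each $B^i$, $i\geq2$, stays below $x_{i-1}$ up to time $t$, then $\tau_\cC\geq t$. So $\P(\tau_\cC\geq t)\geq c\,t^{-(n-1)/2}$ for $t\geq1$, and Lemma \ref{levels} gives $Q_x(r)\geq r^{-(n-1)+o(1)}$. By \eqref{super} with $x'=x$ and Fekete's lemma, $Q_x(2^k)=2^{-2k\theta+o(k)}$ for some $\theta\in[0,(n-1)/2]$. By \eqref{super} with $r$ fixed, $\theta$ does not depend on $x$. Lemma \ref{levels} and monotonicity in $t$ now give \eqref{exist}.
\end{proof}

For \eqref{alpha} we construct a superharmonic function which is a product of powers. For $0\leq a<1/2$ define
$$
k(a):=\int_0^\infty\big((1+w)^a-1\big)\,\nu(dw)=a\int_0^1v^{-a-1/2}(1-v)^{-1/2}\,dv .
$$
The second form follows by integrating by parts and setting $v=1/(1+w)$. The function $k$ increases continuously from $0$ to $\infty$. Since $\int_0^1((1-v)^{-1/2}-1)v^{-1}dv=2\ln2$, we have $k(a)\leq2a/(1-2a)+\ln2$, and so
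\begin{equation}\label{kbound}
k(a)+\frac14\leq\frac1{1-2a}.
\end{equation}

\begin{lemma}\label{gain}
For $0\leq a<1/2$ and $z>0$,
$$
\sqrt{1+z}\int_z^\infty(1+w)^a\,\nu(dw)\geq k(a)+\frac16\big(1+k(a)\big)^{1/3}.
$$
\end{lemma}

\begin{proof}
Write $k=k(a)$ and let $I$ denote the left hand side. Suppose first that $z\leq1$. From $(1+w)^a-1\leq w/2$ we get
$$
\int_z^\infty(1+w)^a\,\nu(dw)\geq k+z^{-1/2}-\tfrac12z^{1/2}\geq k+\tfrac12z^{-1/2}.
$$
Using $\sqrt{1+z}\geq1+z/4$ and the inequality of arithmetic and geometric means,
$$
I-k\geq\tfrac14kz+\tfrac12z^{-1/2}\geq\max\big\{\tfrac12,\tfrac34k^{1/3}\big\}\geq\tfrac16(1+k)^{1/3}.
$$
Suppose next that $z\geq1$. From $w^{-3/2}\geq(1+w)^{-3/2}$ and \eqref{kbound},
$$
I\geq\frac{(1+z)^a}{1-2a}\geq2^a\Big(k+\frac14\Big)\geq k+\frac14+ak\ln2 .
$$
If $k\leq2$, then $\frac14\geq\frac16(1+k)^{1/3}$. If $k\geq2$, then $a>\frac14$ by \eqref{kbound}, and $ak\ln2\geq k/6\geq\frac16(1+k)^{1/3}$.
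\end{proof}

\begin{proof}[Proof of \eqref{alpha}]
Add a particle below the others and require it to stay below $x_n$ up to time $t$. This has probability of order $t^{-1/2}$, so $\alpha_{n+1}\leq\alpha_n+\frac12$. Hence $n/2-\alpha_n$ is non-decreasing, and it remains to bound it from above.

Define $k_1:=0$ and $k_{i+1}:=k_i+\frac16(1+k_i)^{1/3}$, and let $a_i\in[0,\frac12)$ solve $k(a_i)=k_i$. Since $1+k_{i+1}\leq\frac76(1+k_i)$, the mean value theorem shows that $(1+k_i)^{2/3}$ increases by at least $1/10$ at each step. Thus $1+k_i\geq(i/10)^{3/2}$, and by \eqref{kbound}
\begin{equation}\label{sum}
\sum_{i\geq1}\Big(\frac12-a_i\Big)\leq\sum_{i\geq1}\frac2{1+k_i}<\infty .
\end{equation}
Put
$$
u_i(y):=2i+\xi^i(y),\qquad f(y):=\prod_{i=1}^nu_i(y)^{a_i},
$$
and let $\vartheta$ be the first $y$ at which $u_i>u_{i+1}$ for some $i<n$. The process $f$ is increasing and moves only by jumps. It is integrable because all $a_i<1/2$. The compensation formula gives
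$$
\E\big(f(y\wedge\vartheta)\big)=f(0)+\E\int_0^{y\wedge\vartheta}f(v)\sum_{i=1}^nk_i\,u_i(v)^{-1/2}\,dv .
$$
Next we count only those exits at which some $u_i$ jumps over $u_{i+1}$. With $z_i:=u_{i+1}/u_i-1$, the compensation formula and Lemma \ref{gain} give
\begin{align*}
\E\big(f(\vartheta);\vartheta\leq y\big)
&\geq\E\int_0^{y\wedge\vartheta}f(v)\sum_{i<n}u_i(v)^{-1/2}\int_{z_i(v)}^\infty(1+w)^{a_i}\,\nu(dw)\,dv\\
&\geq\E\int_0^{y\wedge\vartheta}f(v)\sum_{i<n}k_{i+1}\,u_{i+1}(v)^{-1/2}\,dv .
\end{align*}
Since $k_1=0$, subtraction yields $\E(f(y);\vartheta>y)\leq f(0)$.

Let $s:=a_1+\dots+a_n$. On $\{\vartheta>y\}$ we have $f(y)\geq\xi^1(y)^s$. Also $\P(\xi^1(y)\leq y^2/\ln^2y)\leq\e^{-c\ln^2y}$. Hence $\P(\vartheta>y)\leq y^{-2s+o(1)}$. By \eqref{compare}, $\P(\Omega_x)Q_x(r)\leq\P(\vartheta>r-1)$, and therefore $\alpha_n\geq s$. Now \eqref{sum} bounds $n/2-\alpha_n$ uniformly in $n$.
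\end{proof}

The last proof follows the heuristic of Krapivsky and Redner \cite{kr} for positions, in which the pursuers act as a boundary near $\sqrt{2t\ln n}$.

\begin{proof}[Proof of \eqref{beta}]
Here we take standard Brownian motions, and write $\tilde B^i:=B^i-x_i$. Li and Shao \cite{lishao} proved that
$$
\P\big(\tilde B^j_s-\tilde B^1_s\leq1\text{ for all }s\leq t,\ 2\leq j\leq n\big)=t^{-b_n+o(1)},\qquad b_n\sim\tfrac14\ln n .
$$
If $x_1-x_2\geq1$, then on this event the first maximum stays highest. Hence $\beta_n\leq b_n$.

For the lower bound we may take $x_1\leq1$. Fix $R>1$, $K>0$ and $\varepsilon\in(0,1)$, and put $p:=(R+1)/(R-1)$. Let $I$ be a finite set of positive integers. We need two estimates.

First, the Gaussian H\"older inequality \cite[Theorem 1]{cdp} states that if standard normal variables $G_k$ are jointly Gaussian with covariance matrix at most $p$ times the identity, then $\E\prod_k\phi_k(G_k)\leq\prod_k(\E\,\phi_k(G_k)^p)^{1/p}$ for non-negative $\phi_k$. The variables $R^{-k}\tilde B^j(R^{2k})$ have covariances $R^{-|k-l|}$, with row sums at most $p$. With $\Phi$ the normal distribution function, we obtain
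\begin{equation}\label{pack}
\P\Big(\max_{j\geq2}\tilde B^j(R^{2k})\leq(K+1)R^k\text{ for all }k\in I\Big)\leq\Phi(K+1)^{(n-1)|I|/p}.
\end{equation}

Second, let $\tilde T$ be the passage time process of $\tilde B^1$, whose Laplace exponent is $\sqrt{2\lambda}$. For $l\in\mathbb Z$ put
$$
d_l:=(1-R^{-2})\sum_{k\in I,\,k\geq l}R^{-2(k-l)} .
$$
Then $0\leq d_l\leq1$ and $\sum_ld_l=|I|$. Splitting $\tilde T$ into its increments over the intervals $(KR^{l-1},KR^l]$ gives, for $\lambda>0$,
$$
\E\exp\Big(-\lambda\sum_{k\in I}R^{-2k}\tilde T(KR^k)\Big)
=\exp\Big(-K\sqrt{2\lambda/p}\,\sum_l\sqrt{d_l}\Big)\leq\e^{-K\sqrt{2\lambda/p}\,|I|}.
$$
Markov's inequality with $\lambda=K^2/(2p)$ yields
\begin{equation}\label{leader}
\P\big(\tilde T(KR^k)\leq R^{2k}\text{ for all }k\in I\big)\leq\e^{-K^2|I|/(2p)} .
\end{equation}

Suppose that the first maximum stays highest up to time $R^{2N}$. Then for each $k\leq N$ the inequality in \eqref{pack} or the one in \eqref{leader} holds. So the former holds for at least $\varepsilon N$ indices, or the latter for at least $(1-\varepsilon)N$. Summing over the possible sets of indices,
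$$
\P(\tau_\cC>R^{2N})\leq2^N\Big(\Phi(K+1)^{\varepsilon(n-1)N/p}+\e^{-(1-\varepsilon)K^2N/(2p)}\Big).
$$
Choose $K^2=2(1-\varepsilon)\ln n$. Then $(n-1)(1-\Phi(K+1))=n^{\varepsilon+o(1)}$, so for large $n$ the second term is the larger one. Letting $N\to\infty$ gives
$$
2\beta_n\ln R\geq(1-\varepsilon)^2\,p^{-1}\ln n-\ln2 .
$$
Hence $\liminf_n\beta_n/\ln n\geq(1-\varepsilon)^2/(2p\ln R)$. The right hand side tends to $1/4$ as $\varepsilon\downarrow0$ and $R\downarrow1$. This proves \eqref{beta}, and with it Theorem \ref{others}.
\end{proof}

\end{document}
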